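# Dynamic asymptotic dimension beyond free actions on finite-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic asymptotic dimension of a free action on a finite-dimensional compact metric space is known to be either infinite or equal to the asymptotic dimension of the group. We prove this dichotomy for all actions, free or not, on all compact Hausdorff spaces, for a class of groups containing the groups of finite virtual cohomological dimension, the hyperbolic groups and the elementary amenable groups. For arbitrary groups we prove it for all free actions that are inverse limits of finite-dimensional ones, in particular for all free isometric actions. We also show that the dichotomy is false in general: there are minimal, topologically free Cantor actions whose dynamic asymptotic dimension is finite and exceeds the asymptotic dimension of the group by an arbitrarily large amount.

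## 1. Introduction

Let a discrete group $\Gamma$ act on a nonempty compact Hausdorff space $X$. For a finite symmetric set $S\subset\Gamma$, an *$S$-chain* in $A\subset X$ consists of a point $x$ and elements $g_0=1,g_1,\dots,g_l$ such that $g_{j+1}g_j^{-1}\in S$ and $g_jx\in A$ for all $j$. The *dynamic asymptotic dimension* $\operatorname{dad}(\Gamma\curvearrowright X)$ of Guentner, Willett and Yu [GWY] is the least $d$ such that, for every $S$, the space $X$ is covered by $d+1$ open sets in whose $S$-chains only finitely many group elements occur.

Allowing arbitrary subsets instead of open ones defines a number $\operatorname{dad}_{\rm set}$, which makes sense for any $\Gamma$-set. For the left translation action on $\Gamma$ it is $\operatorname{asdim}\Gamma$. Pulling back covers along an orbit map gives
$$\operatorname{asdim}\Gamma\le \operatorname{dad}_{\rm set}(\Gamma\curvearrowright X)\le \operatorname{dad}(\Gamma\curvearrowright X).\tag{1}$$
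The first inequality is an equality for free actions. Following questions of Willett (see [S, §8] and [P1]), it has been expected that
$$\operatorname{dad}(\Gamma\curvearrowright X)\in\{\operatorname{asdim}\Gamma,\ \infty\}.\tag{$*$}$$

### Previous results

- Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST] proved $(*)$ for free actions on zero-dimensional compact metrizable spaces. Bönicke [Bö] proved a groupoid version.
- Pilgrim [P1] proved $(*)$ for free isometric actions of finitely generated groups on compact spaces of finite doubling dimension without isolated points.
- Pilgrim [P2] then proved $(*)$ for all **free** actions of countable groups on **finite-dimensional** compact metric spaces. This is the best general result I know. The removal of finite-dimensionality is raised in [P2, §3].
- On arbitrary compact spaces, actions of infinite virtually cyclic groups are known to have dimension one under marker or minimality assumptions [GWY, ALSS, BöL].

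### New results

The first theorem makes no assumption on the space or on the action.

**Theorem A.** *Suppose that one of the following holds.*

*(a) $\Gamma$ has a finite-dimensional classifying space for proper actions, and its finite subgroups have bounded order.*

*(b) $\Gamma$ is elementary amenable.*

*Then $(*)$ holds for every action of $\Gamma$ on a nonempty compact Hausdorff space.*

Class (a) contains all hyperbolic groups and all groups of finite virtual cohomological dimension, such as arithmetic groups, mapping class groups and $\operatorname{Out}(F_n)$.

The second theorem makes no assumption on the group. Say that an action has *enough finite-dimensional factors* if the continuous equivariant maps from $X$ to finite-dimensional compact metrizable $\Gamma$-spaces separate points.

**Theorem B.** *If $\Gamma\curvearrowright X$ has enough finite-dimensional factors, then*
$$\operatorname{dad}(\Gamma\curvearrowright X)\in\{\operatorname{dad}_{\rm set}(\Gamma\curvearrowright X),\ \infty\}.$$
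*If the action is also free, then $(*)$ holds. In particular, $(*)$ holds for every free isometric action of any group on any compact metric space.*

For the last assertion, note that the isometry group of a compact metric space is compact. By the Peter–Weyl theorem, the functions whose translates span a finite-dimensional space are dense in $C(X)$. They define equivariant maps to finite-dimensional vector spaces, and these maps separate points.

Theorem B contains the dichotomies of [P1] and [P2]. It does not follow from them by passing to factors, because the factors need not be free or have finite $\operatorname{dad}$, and their dimensions may be unbounded.

The third theorem shows that neither the hypothesis on the group in Theorem A nor freeness in the second part of Theorem B can be omitted.

**Theorem C.** *The dichotomy $(*)$ is false in general.*

*(i) There is a finitely generated group $\Gamma$ with $\operatorname{asdim}\Gamma\le2$ that has a minimal action on the Cantor set with $\operatorname{dad}=3$.*

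*(ii) For every $k\ge1$ there is a finitely generated group $G$ with $\operatorname{asdim}G\le 2k+1$ that has a minimal, topologically free action on the Cantor set with $3k\le\operatorname{dad}\le3k+1$.*

The main step is to construct a finitely generated group whose asymptotic dimension *increases* on dividing by a locally finite normal subgroup (Theorem 5.2).

The case not settled here is that of free actions which fall under neither Theorem A nor Theorem B.

## 2. Small sets and good sets

Each quantity in (1) is the supremum of the corresponding quantities for the finitely generated subgroups of $\Gamma$. The hypotheses of Theorems A and B pass to subgroups. We therefore assume from now on that $\Gamma$ is finitely generated, with word length $|\cdot|$ and balls $B_t$. All scales are positive integers.

A *$t$-chain* is a $B_t$-chain. A subset $A$ of a $\Gamma$-set is *$(t,R)$-small* if $|g_l|\le R$ for every $t$-chain $(x;g_0,\dots,g_l)$ in $A$. An *$(n,t,R)$-cover* of $A$ is a cover by $n+1$ subsets that are $(t,R)$-small. Sets $A,A'$ are *$t$-separated* if $B_tA\cap A'=\emptyset$.

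Fix $n$ and a function $D:\mathbb N\to\mathbb N$. A closed set $A\subset X$ is *$(D,T)$-good* if it has a closed $(n,t,D(t))$-cover for every $t\le T$. Closed subsets of good sets are good. So are finite unions of pairwise $T$-separated good sets.

A *$T$-chart* on a closed set $A$ is a locally constant map $v$ from $A$ to a $\Gamma$-set $V$ such that
$$v(gx)=gv(x)\quad\text{whenever }x,gx\in A\text{ and }|g|\le T.$$
For $t\le T$, a $T$-chart sends $t$-chains to $t$-chains with the same group elements. Hence:

> If $V$ has an $(n,t,D(t))$-cover for every $t$, then every closed set with a $T$-chart into $V$ is $(D,T)$-good.

The next two lemmas are standard; compare [BDLM, P2]. Their use to sharpen a finite dimension bound follows [DT, CJMST, P1, P2].

**Lemma 2.1.** *A closed $(t,R)$-small subset of $X$ has a closed $(t,R)$-small neighbourhood.*

*Proof.* Consider the subsets $P=\{g_0,\dots,g_l\}\subset B_{R+t}$ with $g_0=1$, $|g_{j+1}g_j^{-1}|\le t$ and $|g_l|>R$. There are finitely many. A set $A$ is $(t,R)$-small exactly when $\bigcap_{g\in P}g^{-1}A=\emptyset$ for each of them. The closed neighbourhoods of a closed set $A$ form a directed family with intersection $A$. By compactness, one of them satisfies the same finitely many conditions. ∎

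Finite open covers have closed shrinkings, so $\operatorname{dad}$ can equally be defined with closed covers. The lemma also shows that every $(D,T)$-good set has a $(D,T)$-good neighbourhood.

**Lemma 2.2.** *(a) If $A$ is $(r,R)$-small and $A'$ is $(R+2r,R')$-small, then $A\cup A'$ is $(r,R'+2R+2r)$-small.*

*(b) Given $D,K,r$, there are numbers $T(D,K,r)$ and $R(D,K,r)$ such that every union of $K$ sets that are $(D,T(D,K,r))$-good has a closed $(n,r,R(D,K,r))$-cover.*

*Proof.* (a) In an $r$-chain in $A\cup A'$, the successive visits to $A'$ form an $(R+2r)$-chain. The parts before the first visit and after the last each have displacement at most $R+r$. If there is no visit, the displacement is at most $R$.

(b) Put $t_1=r$, $R_1=D(r)$, $t_{i+1}=R_i+2r$ and $R_{i+1}=D(t_{i+1})+2R_i+2r$. Cover the $i$-th set at scale $t_i$ and unite corresponding members of the covers, using (a). Take $T=\max_{i\le K}t_i$ and $R=R_K$. ∎

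A continuous function $f:X\to[0,1]$ is *$\varepsilon$-slow* if $|f(gx)-f(x)|\le\varepsilon|g|$ for all $g,x$.

**Lemma 2.3.** *If $A$ is closed, $O$ is open and $B_LA\subset O$, then there is a $1/L$-slow function that equals $1$ on $A$ and has support in $O$.*

*Proof.* Choose a continuous $\varphi:X\to[0,1]$ equal to $1$ on $A$ and supported in $\bigcap_{g\in B_L}g^{-1}O$. Put $f(x)=\max_{g\in\Gamma}\big(\varphi(gx)-|g|/L\big)$. The maximum is attained in $B_L$, so $f$ is continuous and supported in $B_L\operatorname{supp}\varphi$. Slowness follows from the triangle inequality. ∎

**Lemma 2.4.** *Let $\pi:\Gamma\to\Lambda$ be onto with locally finite kernel, and give $\Lambda$ the image generating set. For all $t,R$ there is $R'$ with the following property: if $g_0=1$, $|g_{j+1}g_j^{-1}|\le t$ and $|\pi(g_j)|\le R$ for all $j$, then $|g_j|\le R'$ for all $j$.*

*Consequently, a $(t,R)$-small subset of a $\Lambda$-set is $(t,R')$-small for $\Gamma$. Moreover $\operatorname{asdim}\Gamma\le\operatorname{asdim}\Lambda$, and $\operatorname{dad}(\Gamma\curvearrowright Y)=\operatorname{dad}(\Lambda\curvearrowright Y)$ for every compact $\Lambda$-space $Y$.*

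*Proof.* Write $g_j=b_jk_j$ with $|b_j|\le R$, $k_j\in\ker\pi$ and $b_0=k_0=1$. Then $k_{j+1}k_j^{-1}\in\ker\pi\cap B_{2R+t}$. So every $k_j$ lies in the finite group generated by this set, which proves the first assertion. The consequences follow because $t$-chains for $\Gamma$ project to $t$-chains for $\Lambda$, and every $t$-chain for $\Lambda$ lifts. ∎

## 3. Proof of Theorem A

The idea is to map each small subset of $X$ to the classifying space by a barycentre construction. The dimension of the classifying space then replaces that of $X$.

**Lemma 3.1.** *Let $\Lambda$ be finitely generated, with $\operatorname{asdim}\Lambda\le n$ and with finite subgroups of bounded order. There is a function $D$ such that every $\Lambda$-set with finite stabilizers has an $(n,t,D(t))$-cover for every $t$.*

*Proof.* We use Kasprowski's theorem [K]: if a finite group $F$ acts isometrically on a proper metric space $Y$, then $\operatorname{asdim}(Y/F)=\operatorname{asdim}Y$.

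Only finitely many isomorphism types of finite subgroups occur. It therefore suffices to fix a finite group $F$ and treat the sets $\Lambda/\iota(F)$ uniformly over all embeddings $\iota:F\to\Lambda$.

Give $\Lambda$ the metric $|ab^{-1}|$. List all pairs $(\iota_i,Y_i)$ consisting of an embedding and a nonempty finite set $Y_i\subset\Lambda$ with $Y_i\iota_i(F)=Y_i$. Choose $a_i\ge i+\operatorname{diam}Y_i$. On $Y=\bigsqcup_{i\ge1} Y_i$, declare points of $Y_i$ and $Y_j$, for $i\neq j$, to be at distance $\max(a_i,a_j)$. Then $Y$ is proper and $F$ acts isometrically by right multiplication. Also $\operatorname{asdim}Y\le n$, since at any given scale all but finitely many $Y_i$ are separated from the rest of $Y$.

By Kasprowski's theorem, for each $t$ there are a number $R$ and a cover of $Y$ by $n+1$ invariant sets with the following property. A sequence in one of these sets with steps at most $t$ stays within distance $R$ of the $F$-orbit of its first point. Inside $Y_i$, such sequences reach at most $|F||B_R|$ points from a given point. So the restricted cover of $Y_i\subset\Lambda$ is an $(n,t,t|F||B_R|)$-cover.

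Now fix $\iota$, exhaust $\Lambda$ by sets $Y_i$ with $\iota_i=\iota$, and take a pointwise limit of a subsequence of the covers. This is an $(n,t,t|F||B_R|)$-cover of $\Lambda$ by right $\iota(F)$-invariant sets. It descends to $\Lambda/\iota(F)$. ∎

**Proposition 3.2.** *Let $\pi:\Gamma\to\Lambda$ be onto with locally finite kernel, where $\Lambda$ satisfies hypothesis (a) of Theorem A. If $d=\operatorname{dad}(\Gamma\curvearrowright X)$ is finite, then $d\le\operatorname{asdim}\Lambda$.*

*Proof.* We may assume $n=\operatorname{asdim}\Lambda<\infty$. Take a simplicial model $E$, of finite dimension $p$, for the classifying space for proper actions of $\Lambda$. Thus stabilizers are finite, and finite subgroups have contractible fixed sets.

After barycentric subdivision, each vertex has a $\Lambda$-invariant type in $\{0,\dots,p\}$, and the vertices of any simplex have distinct types. Let $E_j$ consist of the points at which some vertex of type $j$ has barycentric coordinate at least $1/(p+1)$. These closed invariant sets cover $E$. The vertex in question is unique, and it defines a locally constant equivariant map $v_j$ from $E_j$ to the vertex set $V$. By Lemmas 3.1 and 2.4, there is $D$ such that the $\Gamma$-set $V$ has an $(n,t,D(t))$-cover for every $t$.

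Let $\operatorname{Prob}(\Lambda)$ be the full simplicial complex on $\Lambda$, viewed as the set of finitely supported probability measures. Its barycentric subdivision is a $\Lambda$-CW complex with finite stabilizers. So there is a continuous equivariant map $\beta:\operatorname{Prob}(\Lambda)\to E$.

**Claim.** For any $T$ and $M$, a closed $(T,M)$-small set $A\subset X$ is a union of $p+1$ sets that are $(D,T)$-good.

By Lemma 2.1, there is a continuous $\varphi:X\to[0,1]$ that equals $1$ on $A$ and has $(T,M)$-small support. Put
$$w(x,g)=\sup\ \min_{0\le j\le l}\varphi(g_jx),$$
where the supremum is over all sequences $1=g_0,\dots,g_l=g$ with $|g_{j+1}g_j^{-1}|\le T$. A sequence with positive minimum lies in $B_M$. Hence $w(x,g)=0$ for $g\notin B_M$, and each $w(\cdot,g)$ is a maximum of finitely many continuous functions. For $x\in A$ we have $w(x,1)=1$.

Suppose $x,hx\in A$ and $|h|\le T$. A sequence $g_0,\dots,g_l$ at $hx$ has the same minimum as the sequence $1,g_0h,\dots,g_lh$ at $x$. So $w(x,gh)\ge w(hx,g)$, and equality holds by symmetry. The continuous map
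$$\mu:A\to\operatorname{Prob}(\Lambda),\qquad \mu(x)=\frac{\sum_g w(x,g)\,\delta_{\pi(g)^{-1}}}{\sum_g w(x,g)},$$
therefore satisfies $\mu(hx)=\pi(h)\mu(x)$ for such $x$ and $h$. Thus $v_j\beta\mu$ is a $T$-chart on the closed set $(\beta\mu)^{-1}(E_j)$. This proves the claim.

For every $T$, the space $X$ is now a union of $(d+1)(p+1)$ sets that are $(D,T)$-good. Neither this number nor $D$ depends on $T$. Lemma 2.2(b) gives $d\le n$. ∎

Taking $\Lambda=\Gamma$ and using (1) proves Theorem A(a). Groups of finite virtual cohomological dimension satisfy (a) by Serre's construction [Br, VIII.11]. For (b) we need an averaging argument.

**Lemma 3.3.** *If $\Gamma$ is amenable, its homological dimension over $\mathbb R$ is at most $\operatorname{asdim}\Gamma$.*

*Proof.* Let $n=\operatorname{asdim}\Gamma<\infty$ and $k>n$. Let $C_*$ be the real oriented chain complex of the full simplex on $\Gamma$, with $\Gamma$ acting on the right. Simplex stabilizers are finite, so $C_*$ is a projective resolution of $\mathbb R$. Use the invariant metric $|ab^{-1}|$.

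Fix $t$ and partition $\Gamma$ into $n+1$ sets that are $(t,R)$-small. Split each set into its *$t$-components*, the classes of points joined inside the set by steps of length at most $t$. Let $\psi:\Gamma\to\Gamma$ collapse each component to one of its points. Then $\psi$ moves points by at most $R$. It takes at most $n+1$ values on a set of diameter at most $t$, so $\psi_*$ kills all $k$-simplices of diameter at most $t$.

Fix a total order on $\Gamma$. The prism operator
$$H[a_0<\dots<a_j]=\sum_i(-1)^i[\psi a_0,\dots,\psi a_i,a_i,\dots,a_j]$$
satisfies $\partial H+H\partial=\mathrm{id}-\psi_*$. For a fixed simplex $\sigma$, the chains $H(\sigma\gamma)\gamma^{-1}$, $\gamma\in\Gamma$, form a bounded subset of a finite-dimensional space. Averaging them with an invariant mean gives an equivariant operator $\bar H$. It satisfies $\partial\bar H\sigma+\bar H\partial\sigma=\sigma$ for every $k$-simplex $\sigma$ of diameter at most $t$.

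For any $\mathbb R\Gamma$-module $W$, a $k$-cycle in $C_*\otimes_{\mathbb R\Gamma}W$ involves only such simplices once $t$ is large. It is therefore a boundary. ∎

*Proof of Theorem A(b).* Suppose $\operatorname{dad}(\Gamma\curvearrowright X)$ is finite. Then $\operatorname{asdim}\Gamma$ is finite by (1). The homological dimension of an elementary amenable group over a nonzero commutative ring is either infinite or equal to its Hirsch length $h$ [KM]. So Lemma 3.3 gives $h(\Gamma)\le\operatorname{asdim}\Gamma$.

Let $\Lambda$ be the quotient of $\Gamma$ by its largest locally finite normal subgroup. Since $h(\Gamma)$ is finite, $\Lambda$ has a finite-index subgroup that is (torsion-free nilpotent)-by-(free abelian), of Hirsch length $h(\Gamma)$ [HL, W]. Hence $\Lambda$ has finite virtual cohomological dimension. The asymptotic dimension of a solvable group is at most its Hirsch length [DS]. Proposition 3.2 now gives
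$$\operatorname{dad}(\Gamma\curvearrowright X)\le\operatorname{asdim}\Lambda\le h(\Gamma)\le\operatorname{asdim}\Gamma.$$
Together with (1), this proves $(*)$. ∎

## 4. Proof of Theorem B

Lemma 2.2(b) requires the number of good sets to be fixed before the scale $T$. The following proposition lets that number depend arbitrarily on $T$, provided the sets overlap widely.

**Proposition 4.1.** *Suppose $d=\operatorname{dad}(\Gamma\curvearrowright X)$ is finite. Suppose that $n$ and $D$ have the following property: for every $T$ there is $m$ such that, for every $L$, there is a closed cover $A_1,\dots,A_m$ of $X$ with each $B_LA_j$ being $(D,T)$-good. Then $d\le n$.*

*Proof.* Fix $r$. Put
$$K=2^{d+1},\qquad T=T(D,K,r),\qquad R=R(D,K,r),\qquad u=\max(T,R+2r),$$
and take the $m$ corresponding to $T$. We will cover $X$ by $K$ sets that are $(D,T)$-good and one closed set that is $(u,M)$-small for some $M$. Parts (b) and (a) of Lemma 2.2 then give a closed $(n,r,M+2R+2r)$-cover of $X$, as required.

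*Step 1: a grid in which any $m$ cells have small union.* Put $\ell=m+1$ and $L_0=2\ell u$. Cover $X$ by closed $(u+2L_0,M_0)$-small sets $C_0,\dots,C_d$. Each $B_{L_0}C_i$ is $(u,M)$-small, where $M=M_0+2L_0$. By Lemmas 2.1 and 2.3, there are $1/L_0$-slow functions $f_i$ that equal $1$ on $C_i$ and have $(u,M)$-small support. For $a\in\{0,\dots,\ell-1\}^{d+1}$ put
$$V_a=\{x:\ a_i/\ell\le f_i(x)\le(a_i+1)/\ell\ \text{ for all }i\}.$$
These closed sets cover $X$. A step of length at most $u$ changes each $f_i$ by at most $1/(2\ell)$. So $V_a$ and $V_b$ are $u$-separated unless $\|a-b\|_\infty\le1$.

*A union of at most $m$ sets $V_a$ is $(u,M)$-small.* Indeed, take a $u$-chain in such a union, starting at $x$, and assign to each of its points one of the given cells containing it. Consecutive indices differ by at most $1$ in the sup norm, and at most $m$ indices occur. So all of them are within $m-1$ of the first. Along the chain, each $f_i$ therefore stays within $m/\ell<1$ of $f_i(x)$. Choose $i$ with $f_i(x)=1$. The whole chain lies in $\operatorname{supp}f_i$, which is $(u,M)$-small.

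*Step 2: a different threshold in each cell.* Choose pairwise disjoint intervals $I_a=[\alpha_a,\beta_a]\subset(0,1)$ of positive length. Let $\delta>0$ be smaller than their lengths and their mutual distances. Choose $L$ with $(M+u)/L<\delta/2$. By the hypothesis and Lemmas 2.1 and 2.3, there are $1/L$-slow functions $p_1,\dots,p_m$ with $(D,T)$-good supports and $\max_jp_j=1$.

For each index $a$ and each nonempty $J\subset\{1,\dots,m\}$, put
$$G_{a,J}=\{x\in V_a:\ p_j(x)\ge\beta_a\text{ for }j\in J,\quad p_j(x)\le\alpha_a\text{ for }j\notin J\}.$$
This closed set lies in the support of some $p_j$, so it is $(D,T)$-good. For fixed $a$ and distinct $J$ these sets are $T$-separated, because $T/L<\delta$. Sets with distinct indices $a\equiv b\pmod2$ are $T$-separated by Step 1. Grouping by the parity of $a$, we see that the union of all the $G_{a,J}$ is a union of $K$ sets that are $(D,T)$-good.

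*Step 3: the remainder.* Every remaining point lies in the closed set
$$Z=\bigcup_a\{x\in V_a:\ p_j(x)\in I_a\text{ for some }j\}.$$
Suppose that $Z$ contains a $u$-chain $(x;g_0,\dots,g_l)$ with $|g_l|>M$, and take $l$ minimal. Then $|g_i|\le M+u$ for all $i$, so $|p_j(g_ix)-p_j(x)|<\delta/2$. For each $j$, the values of $p_j$ along the chain therefore meet at most one interval $I_a$. Hence the chain lies in a union of at most $m$ sets $V_a$, contradicting Step 1. Thus $Z$ is $(u,M)$-small. ∎

*Proof of Theorem B.* Let $d=\operatorname{dad}(\Gamma\curvearrowright X)<\infty$ and $n=\operatorname{dad}_{\rm set}(\Gamma\curvearrowright X)$. Choose $D_0$ such that $X$ has an $(n,t,D_0(t))$-cover by arbitrary sets for every $t$. We verify the hypothesis of Proposition 4.1 for $D(t)=R(D_0,d+1,t)$.

Fix $T$ and put $s=\max_{t\le T}T(D_0,d+1,t)$. Cover $X$ by open $(s,M)$-small sets $U_0,\dots,U_d$. By compactness, there are open sets $P_1,\dots,P_N$ covering $X$, points $x_c\in P_c$ and indices $i(c)$ such that $P_c\subset U_{i(c)}$ and
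$$g\in B_M,\quad gP_c\cap P_c\ne\emptyset\quad\Longrightarrow\quad gx_c=x_c.\tag{2}$$

*Step 1. Let $\alpha:X\to\{1,\dots,N\}$ be any function with $x\in P_{\alpha(x)}$ for all $x$. If $A$ is closed and $\alpha$ is constant near each point of $B_MA$, then $A$ is $(D,T)$-good.*

The sets $X_i=\{x:i(\alpha(x))=i\}\subset U_i$ partition $X$. For $x\in X_i$, let $C(x)\subset B_M$ be the set of group elements occurring in $s$-chains in $X_i$ that start at $x$. Let $v(x)$ be the pattern
$$v(x):C(x)\to\{1,\dots,N\},\qquad g\mapsto\alpha(gx).$$
The group acts on patterns by $(hv)(g)=v(gh)$, where $hv$ has domain $(\operatorname{dom}v)h^{-1}$. If $x,hx\in X_i$ and $|h|\le s$, then $v(hx)=hv(x)$. Also $v(x)$ is determined by the values $\alpha(gx)$ for $g\in B_M$. So $v$ is an $s$-chart on the closed set $A\cap X_i$, with values in the $\Gamma$-set $V=\Gamma\cdot v(X)$.

Suppose $hv(x)=v(x)$. Since $1\in C(x)$, we get $h\in C(x)\subset B_M$ and $\alpha(hx)=\alpha(x)$. By (2), $h$ fixes $x_{\alpha(x)}$. Thus every stabilizer of $V$ fixes a point of $X$, and there is an equivariant map of sets $V\to X$. Pulling back, $V$ has an $(n,t,D_0(t))$-cover for every $t$.

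Each $A\cap X_i$ is therefore $(D_0,s)$-good. Lemma 2.2(b) completes Step 1.

*Step 2: labellings in general position.* This step adapts the induction on dimension in [P2]. Finite products of finite-dimensional compacta are finite-dimensional, so the open sets pulled back from finite-dimensional factors form a basis of $X$. Hence there are a factor map $\theta:X\to Y$, with $Y$ compact metrizable of finite dimension $k$, and an open cover $Q_1,\dots,Q_N$ of $Y$ with $\theta^{-1}(Q_c)\subset P_c$. Put $m=k+1$.

Given $L$, write $B=B_{M+L}$. Starting from $Z_0=Y$, we construct closed sets $Z_j$ with $\dim Z_j\le k-j$ for $1\le j\le m$. By the finite sum theorem, $\dim BZ_{j-1}\le k-j+1$. The separation theorem [E, 1.5.13], applied to a closed shrinking of $(Q_c)$, gives an open cover $(Q'_c)$ with
$$Q'_c\subset Q_c,\qquad \dim(\partial Q'_c\cap BZ_{j-1})\le k-j.$$
Put
$$W_j=\bigcup_c\partial Q'_c,\qquad \alpha_j(y)=\min\{c:y\in Q'_c\},\qquad Z_j=Z_{j-1}\cap BW_j.$$
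Then $\alpha_j$ is locally constant off $W_j$. Since $Z_j\subset B(W_j\cap BZ_{j-1})$, we have $\dim Z_j\le k-j$.

In particular $Z_m=\emptyset$, so the open sets $Y\setminus BW_j$, $1\le j\le m$, cover $Y$. Take a closed shrinking and pull it back to a closed cover $A_1,\dots,A_m$ of $X$. The function $\alpha_j\theta$ is constant near each point of $B_MB_LA_j$. By Step 1, $B_LA_j$ is $(D,T)$-good. Since $m$ does not depend on $L$, Proposition 4.1 gives $d\le n$. ∎

## 5. A locally finite extension that lowers asymptotic dimension

The construction is a large-scale version of Kolmogorov's dimension-raising example [Ko], in which a Pontryagin surface is the quotient of a one-dimensional compactum by a zero-dimensional compact group.

In this section groups carry the left-invariant metric $|a^{-1}b|$. Inversion converts it to the metric used above. Write $\mathbb T$ for the unit circle and $\mathbb T_q$ for the $q$-th roots of unity.

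Let $Q$ be a group with a finite generating set $S$. Its Cayley graph has an edge $(a,s)$ from $a$ to $as$ for each $(a,s)\in Q\times S$. Let $C=\bigoplus_{Q\times S}\mathbb Z/q$, with $Q$ acting by left translation. Define
$$Q^{(q)}=\big\langle\,\tilde s=(\delta_{(1,s)},s)\ :\ s\in S\,\big\rangle\le C\rtimes Q.$$
This is the classical Magnus construction; its Cayley graph is the mod $q$ homology cover of that of $Q$. The projection $\pi:Q^{(q)}\to Q$ is onto. Its kernel is abelian of finite exponent, hence locally finite.

**Lemma 5.1.** *Let $W\subset Q$ and $u:W\to\mathbb T$. There is $v:\pi^{-1}(W)\to\mathbb T$ such that $v^q=u\pi$ and*
$$|v(\gamma\tilde s)-v(\gamma)|\le|u(\pi(\gamma)s)-u(\pi(\gamma))|$$
*whenever $\gamma,\gamma\tilde s\in\pi^{-1}(W)$.*

*Proof.* Choose any $w:W\to\mathbb T$ with $w^q=u$. For an edge $(a,s)$ with both ends in $W$, let $\theta$ be the principal argument of $u(as)/u(a)$, and put $\kappa(a,s)=e^{-i\theta/q}w(as)/w(a)\in\mathbb T_q$. Put $\kappa=1$ on all other edges.

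For $\gamma=(c,g)\in Q^{(q)}$ define $b(\gamma)=\prod_{(a,s)}\kappa(a,s)^{c(a,s)}$. Then $b(\gamma\tilde s)=b(\gamma)\kappa(\pi\gamma,s)$. The function $v=(w\pi)/b$ satisfies $v^q=u\pi$ and $v(\gamma\tilde s)/v(\gamma)=e^{i\theta/q}$. ∎

For a compact metric space $P$, the condition $\dim_{\mathbb Q}P\le1$ says that $\check H^2(P,F;\mathbb Q)=0$ for all closed $F\subset P$.

**Theorem 5.2.** *Let $\Lambda$ be a hyperbolic group with $\dim\partial\Lambda=2$ and $\dim_{\mathbb Q}\partial\Lambda=1$. Then $\operatorname{asdim}\Lambda=3$, while $\operatorname{asdim}\Lambda^{(q)}\le2$ for some $q$.*

### 5.1. The boundary

Give $P=\partial\Lambda$ a visual metric $\rho$, comparable to $\nu^{-(\cdot|\cdot)}$, where $\nu>1$ and Gromov products are based at $1$. Buyalo and Lebedeva [BL] proved that $\operatorname{asdim}\Lambda=\dim P+1$, which is the first assertion. They also proved that the capacity dimension of $P$ equals $\dim P$, and that $P$ is locally self-similar. Explicitly, there are $\delta>0$ and $\lambda\ge1$ such that the following hold for all small $\tau>0$.

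**(F1)** $P$ has a finite open cover of multiplicity at most $3$, mesh at most $\tau$, and Lebesgue number at least $\delta\tau$.

**(F2)** Every $A\subset P$ of diameter at most $\tau$ admits a map $j:A\to P$ with
$$\lambda^{-1}\rho(z,z')/\tau\le\rho(jz,jz')\le\lambda\rho(z,z')/\tau.$$

We also need a radial projection $\xi:\Lambda\to P$. For $a\in\Lambda$, translate a fixed bi-infinite geodesic so that it passes through $a$. One of its ends, which we call $\xi(a)$, satisfies $(a|\xi(a))\ge|a|-C_0$ for a uniform constant $C_0$. By hyperbolicity there is $C_1$ such that
$$(\xi a|\xi a')\ge(a|a')-C_1,\qquad (a|a')\ge\min\{|a|,|a'|,(\xi a|\xi a')\}-C_1.$$
These inequalities give the following two facts.

**(F3)** There is $C_2$ such that $\rho(\xi a,\xi a')\le C_2\nu^{-|a|}$ whenever $a,a'$ are adjacent.

**(F4)** If $N\le|a|,|a'|\le N+H$ and $\rho(\xi a,\xi a')\le L\nu^{-N}$, then $|a^{-1}a'|$ is bounded in terms of $L$ and $H$, independently of $N$.

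For a cover $\mathcal U$ as in (F1), put
$$\varphi_U(z)=\frac{\rho(z,P\setminus U)}{\sum_{U'\in\mathcal U}\rho(z,P\setminus U')}.$$
These functions are $7/(\delta\tau)$-Lipschitz. They define a map $\varphi$ from $P$ to the nerve $\mathcal N\subset\ell^\infty(\mathcal U)$, which has dimension at most two.

Identify each $2$-simplex $\sigma$ of $\mathcal N$ affinely with the triangle in $\mathbb C$ whose vertices are the cube roots of unity. This triangle has inradius $1/2$. Put $P_\sigma=\varphi^{-1}(\operatorname{int}\sigma)$, and let $h_\sigma:P_\sigma\to\mathbb C$ be $\varphi$ under this identification. Then $\operatorname{diam}P_\sigma\le\tau$, and $h_\sigma$ is $21/(\delta\tau)$-Lipschitz.

**Lemma 5.3.** *There are an integer $q\ge1$ and a modulus of continuity $\omega$, independent of $\tau$, $\mathcal U$ and $\sigma$, for which there exist maps $u_\sigma:P_\sigma\to\mathbb T$ with*
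$$|u_\sigma(z)-u_\sigma(z')|\le\omega\big(\rho(z,z')/\tau\big),\qquad u_\sigma=(h_\sigma/|h_\sigma|)^q\ \text{ where }|h_\sigma|\ge\tfrac14.$$

*Proof.* Let $\mathcal H$ be the set of $42\lambda/\delta$-Lipschitz maps from $P$ to the closed unit disc. By Arzelà–Ascoli it has a finite $\frac1{100}$-net $h_1,\dots,h_p$. Put $F_k=\{|h_k|\ge\frac1{10}\}$.

The group $\check H^2(P,F_k;\mathbb Z)$ is torsion, because its tensor product with $\mathbb Q$ vanishes. So a positive multiple of the class of $h_k/|h_k|$ in $\check H^1(F_k;\mathbb Z)=[F_k,\mathbb T]$ comes from $P$. By homotopy extension, there is a single $q$ such that, for every $k$, the map $(h_k/|h_k|)^q$ extends from $F_k$ to a continuous map $u_k:P\to\mathbb T$.

Fix a continuous function $\chi_0$ that is $0$ on $[0,\frac18]$ and $1$ on $[\frac14,1]$. For $h\in\mathcal H$, choose $k$ with $\|h-h_k\|_\infty\le\frac1{100}$ and put
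$$u_h=u_k\cdot\exp\big(iq\,\chi_0(|h|)\arg(h/h_k)\big).$$
The exponent is taken to be $0$ where $|h|<\frac18$. Elsewhere $|h/h_k-1|<\frac1{10}$, and we use the principal argument. Then $u_h=(h/|h|)^q$ where $|h|\ge\frac14$. The exponential factor is a fixed continuous function of the pair $(h(z),h_k(z))$, which ranges over a compact set. So the family $\{u_h:h\in\mathcal H\}$ is equicontinuous.

Now take $j:P_\sigma\to P$ from (F2). The map $h_\sigma j^{-1}$ is $21\lambda/\delta$-Lipschitz on $j(P_\sigma)$. Extend its real and imaginary parts by McShane's theorem and project onto the disc. This gives an extension $h\in\mathcal H$. Put $u_\sigma=u_hj$. ∎

### 5.2. Proof of Theorem 5.2

Take $q$ from Lemma 5.3 and put $\Gamma=\Lambda^{(q)}$. Let $L$ be large. Let $N$ be so large, depending on $L$, that (F1) and (F2) apply to $\tau=L\nu^{-N}$. Put
$$\Omega=\{\gamma\in\Gamma:|\pi\gamma|\ge N\},\qquad \Phi=\varphi\xi\pi:\Omega\to\mathcal N.$$

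Write $o(1)$ for a quantity that tends to $0$ as $L\to\infty$, uniformly in $N$ and in all other choices. The *increments* of a map defined on a subset of $\Gamma$ are its differences at adjacent points of that subset. By (F3), $\xi\pi$ sends adjacent points of $\Omega$ to points at distance at most $C_2\tau/L$. So $\Phi$ has increments $o(1)$.

*Step 1: pushing $\Phi$ into the $1$-skeleton.* We construct $\Psi:\Omega\to\mathcal N^{(1)}$ with increments $o(1)$ such that
$$\Psi(\gamma)_U>0\quad\Longrightarrow\quad\xi\pi(\gamma)\in U.\tag{3}$$

For a $2$-simplex $\sigma$, put $\Omega_\sigma=\Phi^{-1}(\operatorname{int}\sigma)$. These sets are disjoint. Outside their union, put $\Psi=\Phi$.

On $\Omega_\sigma$, the maps $h=h_\sigma\xi\pi$ and $u_\sigma\xi\pi$ have increments $o(1)$. Lemma 5.1 gives $v:\Omega_\sigma\to\mathbb T$ with increments $o(1)$ and $v^q=u_\sigma\xi\pi$. Where $|h|\ge\frac14$ we therefore have
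$$v=e^{i\theta}\,h/|h|,$$
where $\theta$ is the principal argument of an element of $\mathbb T_q$. On this set $e^{i\theta}$ has increments $o(1)$. So, for large $L$, the function $\theta$ takes equal values at adjacent points of this set.

Fix a Lipschitz function $\chi$ that is $0$ on $[0,\frac13]$ and $1$ on $[\frac25,1]$. Put $v'=v\,e^{-i\theta\chi(|h|)}$, with $v'=v$ where $|h|<\frac14$. Then $v'$ has increments $o(1)$. Indeed, at two adjacent points either both values of $|h|$ are at least $\frac14$, so the values of $\theta$ agree, or both are below $\frac13$, so $v'=v$.

For $\gamma\in\Omega_\sigma$, let $\Psi(\gamma)$ be the point of $\partial\sigma$ on the ray from $0$ through $v'(\gamma)$. Then (3) holds, and $\Psi$ has increments $o(1)$ on each $\Omega_\sigma$. Where $|h|\ge\frac25$, the point $\Psi(\gamma)$ is the radial projection of $\Phi(\gamma)$ to $\partial\sigma$.

It remains to consider adjacent $\gamma,\gamma'\in\Omega$ that lie in no common $\Omega_\sigma$. If $\gamma\in\Omega_\sigma$, then $\Phi(\gamma')$ vanishes at some vertex of $\sigma$. So $\Phi(\gamma)$ is within $o(1)$ of $\partial\sigma$. Hence $|h(\gamma)|\ge\frac25$ and $\|\Psi(\gamma)-\Phi(\gamma)\|_\infty=o(1)$. The last estimate is trivial if $\gamma$ lies in no $\Omega_\sigma$, and it holds for $\gamma'$ by symmetry. Thus $\|\Psi(\gamma)-\Psi(\gamma')\|_\infty=o(1)$.

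*Step 2: two colours suffice on annuli.* Fix $r$ and $H$. Choose $L$ so that the increments of $\Psi$ are less than $1/(3r)$. Consider
$$A=\{\gamma:\ N+r\le|\pi\gamma|\le N+r+H\}.$$
Points of $A$ at distance at most $r$ are joined by a path of length at most $r$ in $\Omega$. Their images under $\Psi$ therefore differ by less than $\frac13$ in every coordinate.

Let $A_0\subset A$ be the set where some coordinate of $\Psi$ is at least $\frac23$, and let $A_1=A\setminus A_0$. On an $r$-component of $A_0$, the large coordinate is always the same one. At a point of $A_1$ exactly two coordinates are nonzero, and both exceed $\frac13$. So this pair of coordinates is constant on an $r$-component of $A_1$.

By (3), $\xi\pi$ maps each of these components into a single member of $\mathcal U$. By (F4), the image of the component in $\Lambda$ has diameter bounded independently of $N$. By Lemma 2.4, so does the component itself.

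The finitely many annuli of width $H$ not treated in this way have bounded image in $\Lambda$. Their $r$-components are bounded by Lemma 2.4 as well. We have shown that, for each $H$, the preimages of intervals of length $H$ under the $1$-Lipschitz map $\gamma\mapsto|\pi\gamma|$ have asymptotic dimension at most $1$, uniformly.

The Hurewicz theorem for asymptotic dimension [BD, BDLM] states that if $f:Y\to Y'$ is Lipschitz and, for each radius, the preimages of balls of that radius have asymptotic dimension at most $n$ uniformly, then $\operatorname{asdim}Y\le\operatorname{asdim}Y'+n$. Hence $\operatorname{asdim}\Gamma\le2$. ∎

## 6. Proof of Theorem C

Dranishnikov [D1] constructed, for each prime $p$, a hyperbolic Coxeter group whose boundary is a Pontryagin surface $\Pi_p$. This compactum satisfies
$$\dim\Pi_p=\dim_{\mathbb F_p}\Pi_p=2,\qquad \dim_{\mathbb Q}\Pi_p=1.$$
Let $\Lambda$ be a torsion-free subgroup of finite index in such a group, with finite generating set $S$. Take $q$ from Theorem 5.2.

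We will use the equality
$$\operatorname{asdim}\Lambda^k=3k\tag{4}$$
(see also [L]). The upper bound is the product inequality. For the lower bound, the Bestvina–Mess formula [BM] gives $\operatorname{cd}_{\mathbb F_p}\Lambda=\dim_{\mathbb F_p}\partial\Lambda+1=3$. The Künneth formula then gives $\operatorname{cd}\Lambda^k\ge3k$. Finally, $\operatorname{cd}\le\operatorname{asdim}$ for groups with a finite classifying space [D2].

**Lemma 6.1.** *An infinite, torsion-free, finitely generated group $Q$ with $n=\operatorname{asdim}Q<\infty$ has a free minimal action on the Cantor set with $\operatorname{dad}=n$.*

*Proof.* For each $t$, choose $R_t$ so that the set $Z_t$ of maps $c:Q\to\{0,\dots,n\}$ with $(t,R_t)$-small fibres is nonempty. This set is compact and invariant under $(hc)(g)=c(gh)$. Its clopen subsets $\{c:c(1)=i\}$ form an $(n,t,R_t)$-cover.

Let $Z$ be a minimal closed invariant subset of $\prod_tZ_t$. Then $\operatorname{dad}(Q\curvearrowright Z)\le n$, and equality holds by (1). If $h$ fixes a point of $Z$, then all powers of $h$ occur in chains in one small set. So $h$ has finite order, and $h=1$. Thus $Z$ is free, infinite, minimal, metrizable and zero-dimensional, hence a Cantor set. ∎

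*Proof of (i).* Apply Lemma 6.1 to $\Lambda$, and let $\Gamma=\Lambda^{(q)}$ act through $\Lambda$. The action is minimal and has $\operatorname{dad}=3$ by Lemma 2.4. By Theorem 5.2, $\operatorname{asdim}\Gamma\le2$. ∎

*Proof of (ii).* Let $Q=\Lambda^k\times\mathbb Z$. Its generating set $S_Q$ consists of $k$ copies of $S$ and a generator of $\mathbb Z$. Let $\eta:Q\to\mathbb Z$ be the last coordinate, and put $G=Q^{(q)}$.

*The group.* For $1\le i\le k$, send $\delta_{(a,s)}$ to $\delta_{(\operatorname{pr}_ia,s)}$ if $s$ belongs to the $i$-th copy of $S$, and to $0$ otherwise. Together with $\operatorname{pr}_i:Q\to\Lambda$, this defines a homomorphism $G\to\Lambda^{(q)}$. These homomorphisms and $\eta$ give a surjection
$$G\to(\Lambda^{(q)})^k\times\mathbb Z.$$
Its kernel lies in $\ker(G\to Q)$, so it is locally finite. By Lemma 2.4 and the product inequality, $\operatorname{asdim}G\le2k+1$.

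*The action.* Let $\mathbb Z_2$ be the $2$-adic integers, with absolute value $|\cdot|_2$. Put
$$Y=\big\{(b,y)\in\mathbb Z_2\times\mathbb C^{Q\times S_Q}:\ y(a,s)\in|b-\eta(a)|_2\cdot\mathbb T_q\ \text{ for all }(a,s)\big\}.$$
This space is compact and metrizable. It is zero-dimensional because each coordinate $y(a,s)$ takes values in a countable compact set. Fix a primitive $q$-th root of unity $\zeta$. An element $(c,g)\in G$ acts on $Y$ by
$$(c,g)(b,y)=(b+\eta(g),y'),\qquad y'(a,s)=\zeta^{c(a,s)}\,y(g^{-1}a,s).$$

Let $Z$ be the free Cantor $Q$-space from Lemma 6.1, and let $X$ be a minimal closed $G$-invariant subset of $Z\times Y$. It maps onto $Z$, so it is infinite and hence a Cantor set. It also maps onto $\mathbb Z_2$, on which $G$ acts minimally. Pulling back covers from $Z$ and using Lemma 2.4 gives
$$\operatorname{dad}(G\curvearrowright X)\le\operatorname{asdim}Q\le3k+1.$$

*Topological freeness.* Take $(z,b,y)\in X$ with $b\notin\mathbb Z$, and suppose that $(c,g)$ fixes it. Then $g=1$, because $Q$ acts freely on $Z$. All coordinates of $y$ are nonzero, so $c=0$. Thus $X$ contains a free orbit. This orbit is dense, so the action is topologically free.

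*The lower bound.* Let $X_0\subset X$ be the nonempty closed set where $b=0$. Let $G_0\le G$ be generated by the $\tilde s$ with $s$ in the $k$ copies of $S$. If $(c,g)\in G_0$, then $\eta(g)=0$, and $c$ is supported on edges $(a,s)$ with $\eta(a)=0$. On $X_0$ the corresponding coordinates $y(a,s)$ vanish. Hence $G_0$ preserves $X_0$ and acts on it through the surjection $G_0\to\Lambda^k$, whose kernel is locally finite.

Passing to a subgroup and a closed invariant subset cannot increase $\operatorname{dad}$. By Lemma 2.4, (1) and (4),
$$\operatorname{dad}(G\curvearrowright X)\ge\operatorname{dad}(G_0\curvearrowright X_0)=\operatorname{dad}(\Lambda^k\curvearrowright X_0)\ge\operatorname{asdim}\Lambda^k=3k.\qquad∎$$
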